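# The Optimal Noise Floor for Convex Optimization with Mostly Corrupted Gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a convex function using gradient estimates that are accurate only with probability $p$, and arbitrary otherwise, together with function values that carry an irreducible error $\epsilon_f$. Known guarantees for such oracles require smoothness. They stop at an optimality gap of order $\sqrt{LD^2\epsilon_f}$, or $(L/\mu)\epsilon_f$ under strong convexity. We show that the gap $O(\epsilon_f/p)$ is attainable for every $p>0$, whatever the dimension and conditioning, and without smoothness. For Lipschitz convex functions, both this floor and our oracle complexity are optimal up to logarithms, and lowering the floor by a factor $k$ can require $2^{\Omega(k)}$ calls. For smooth functions the same method is accelerated. Its arithmetic cost is exponential, but a variant reaches the floor in quasi-polynomial time for fixed $p$.

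## 1. Introduction

We study the minimization of a convex, possibly nonsmooth function $\phi:\mathbb R^n\to\mathbb R$ that is accessible only through the two oracles below. Probabilities are conditional on everything that precedes the call, so errors may be chosen by an adaptive adversary.

- **Zeroth-order oracle, SZO$(\epsilon_f)$.** At a point $x$ it returns a number $f$ with
$$\mathbb P\big(|f-\phi(x)|\le\epsilon_f\big)\ge 2/3 .$$
- **First-order oracle, SFO$(\epsilon_g,p)$.** At a point $x$ it returns a vector $g$ with
$$\mathbb P\big(\operatorname{dist}(g,\partial\phi(x))\le\epsilon_g\big)\ge p .$$

Nothing is assumed about the remaining answers. The model includes the oracles of stochastic step search [14], mini-batches that usually contain an outlier [21], and distributed computation with a changing majority of faulty workers.

When $p\le1/2$, neither oracle suffices alone. The SFO may answer half of the time for a different function. With the SZO alone, polynomial query complexity requires $\epsilon_f$ to decay with the dimension [3, 20, 22]. We ask what accuracy the two oracles permit together, and at what cost. Attainable accuracy is one of the organizing questions of the recent survey [5].

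Line search with probabilistic gradients was analyzed in [7] for exact function values and in [4, 19] for inexact ones. Jin, Scheinberg and Xie [14] proved high probability bounds for $p>1/2$. Their guarantees stop at a gap of order $\sqrt{LD^2\epsilon_f}$ for $L$-smooth convex functions, where $D$ bounds the distance to a minimizer, and $(L/\mu)\epsilon_f$ for $\mu$-strongly convex functions.

The case $p\le 1/2$ was treated in [12] with exact values and in [21] with noisy values. Both concern stationarity of smooth functions. Accelerated step search needs either exact values and decaying gradient errors [18], or moment or uniform bounds on the gradient errors [24]. Trusted side information is used against a corrupted majority in [8, 23], and [10] treats corruptions that are independent of the query point.

The square root has a simple source. Comparing noisy values determines a slope only to within about $\sqrt{L\epsilon_f}$, and an error of that size costs $D\sqrt{L\epsilon_f}$. We show that this loss is avoidable. Our contributions are as follows.

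- For every $p\in(0,1]$ and every $\varepsilon\ge C(\epsilon_f/p+\epsilon_gD)$, with $C$ an absolute constant, we find an $\varepsilon$-optimal point with high probability in
$$\tilde O\left(\frac1p\left[1+\frac{G^2D^2}{\varepsilon^2}+\sqrt{\frac{LD^2}{\varepsilon}}+\frac{\epsilon_f}{p\varepsilon}\cdot\frac{LD^2}{\varepsilon}\right]\right)$$
calls. Here $G$ measures nonsmoothness.
- For Lipschitz convex functions we prove matching lower bounds, up to logarithms, on both the floor and the number of calls.
- For smooth functions and fixed $p\le1/2$, we prove that the floor $O(\epsilon_f)$ is optimal. The number of calls is optimal up to logarithms whenever $\varepsilon\ge(LD^2)^{1/3}(\epsilon_f/p)^{2/3}$.

The table compares the guarantees for fixed $p$ and $\epsilon_g=0$. Constants and logarithms are omitted.

| Class | Floor in [14] | Calls in [14] | Floor here | Calls here |
|---|---|---|---|---|
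| Lipschitz convex | not covered | not covered | $\epsilon_f$ | $G^2D^2/\varepsilon^2$ |
| Smooth convex | $\sqrt{LD^2\epsilon_f}$ | $LD^2/\varepsilon$ | $\epsilon_f$ | $\sqrt{LD^2/\varepsilon}+LD^2\epsilon_f/\varepsilon^2$ |
| Smooth strongly convex | $(L/\mu)\epsilon_f$ | $L/\mu$ | $\epsilon_f$ | $\sqrt{L/\mu}+L\epsilon_f/(\mu\varepsilon)$ |

**In summary**, for Lipschitz convex functions, corrupting all but a fraction $p$ of the gradients multiplies both the number of calls and the function noise by $1/p$, up to logarithms, and costs nothing else.

Section 2 states the algorithm and Section 3 analyzes it. Section 4 derives the complexity bounds, Section 5 proves the lower bounds, and Section 6 gives the quasi-polynomial time variant. Section 7 discusses the oracles, and Section 8 lists what remains open.

## 2. Validated conditioning algorithm and notation

**Assumption 1.** The function $\phi$ is convex and has a minimizer $x^*$, with value $\phi^*$. There are $G\ge0$ and $L>0$ such that, for all $x,y$ and all $v\in\partial\phi(x)$,
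$$\phi(y)\le\phi(x)+\langle v,y-x\rangle+G\|y-x\|+\tfrac L2\|y-x\|^2. \tag{2.1}$$

An $L$-smooth function satisfies (2.1) with $G=0$. A $(G/2)$-Lipschitz function satisfies it with arbitrarily small $L$.

We call $\phi(x)-\phi^*$ the *gap* of $x$. An *estimate* $\hat\phi(u)$ is the median of an odd number $r$ of SZO calls at $u$. It is *accurate* if $|\hat\phi(u)-\phi(u)|\le\epsilon_f$. By the Azuma–Hoeffding inequality, it is inaccurate with conditional probability at most $e^{-r/18}$.

**Definition 1 (True call).** An SFO call at $y$ is *true* if its answer lies within $\epsilon_g$ of $\partial\phi(y)$.

The algorithm does not try to identify the true calls. It keeps a distribution over candidate minimizers and asks for a gradient at the mean. The answer proposes a set of candidates to cut off, and it predicts a lower bound on the function at the mean of that set. If the SZO confirms the prediction, the algorithm conditions on that set and asks again. After about $1/p$ answers one of them is likely to be true, so the candidates cut off by all confirmed answers can be penalized. The main point of the analysis is that this set cannot become too small.

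One run aims to reduce the gap from $2\varepsilon$ to $\varepsilon$, given a ball $\mathcal B$ with center $z$ and radius $D$ that contains $x^*$.

**Inequality 1 (Lower bound on $\varepsilon$).** $\quad\varepsilon\ge\max\{1100\,\epsilon_f/p,\ 64\,\epsilon_gD\}$.

The parameters of a run are
$$\tau=\max\Big\{\big(1+\tfrac{LD^2}{\varepsilon}\big)^{-1/2},\ \tfrac{1100\epsilon_f}{p\varepsilon}\Big\},\qquad \nu=\frac{2\epsilon_f}{\tau},\qquad \bar h=\varepsilon+2GD+2LD^2,$$
$$J=\Big\lceil2\log_2\frac{8\bar h}{\varepsilon}\Big\rceil,\qquad M_j=\Big\lceil\frac{2j+4}{p}\Big\rceil,\qquad \Gamma(h)=G+\epsilon_g+\sqrt{2L\tau h},$$
$$d=\frac{\varepsilon}{16J\,\Gamma(\varepsilon/16)},\qquad \zeta=\frac{2^{-J}}{40M_J},\qquad s=\frac{d^2}{8\ln(1/\zeta)},\qquad s_j=2^js,$$
$$N=\Big\lceil\frac{10}{\tau}+\frac{8(J+1)D^2}{s}\Big\rceil .$$
Inequality 1 gives $\tau\le1$ and $\nu\le p\varepsilon/550$.

Let $X\subset\mathcal B$ be a finite $\rho$-net of $\mathcal B$, where $G\rho+L\rho^2/2\le\varepsilon/8$. By (2.1) at $x^*$ with $v=0$, some $x^\circ\in X$ has gap at most $\varepsilon/8$. For a distribution $\pi$ on $X$, define
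$$\pi^{(j)}=\sum_{u\in X}\pi(u)\,\mathcal N(u,s_jI),\qquad R(\pi)=\sum_{j=0}^Js_j\,\mathrm{KL}\big(\pi^{(j)}\,\|\,\mathcal N(z,s_jI)\big).$$
The function $R$ is nonnegative, convex and lower semicontinuous. At a point mass,
$$R(\delta_u)=\tfrac12(J+1)\|u-z\|^2\le\tfrac12(J+1)D^2. \tag{2.2}$$

The algorithm keeps an incumbent point $x$, and we write $y(c)=x+\tau(c-x)$. To **probe** a point $u$ means to compute its *height*
$$H(u)=\frac{\hat\phi(u)-\hat\phi(x)}{\tau}+\frac\varepsilon2 .$$
Whenever a probe gives $H(u)\le\varepsilon/4$, we set $x\leftarrow u$ and end the current round immediately. Such a round is *successful*.

---

**Algorithm 1. Validated conditioning (one run)**

**Input:** incumbent $x$, ball $\mathcal B$, target $\varepsilon$. Set $\mathrm{pen}(u)=0$ for all $u\in X$. Perform $N$ rounds of the following form, then return $x$.

1. **Choose a distribution.** Let $\pi$ minimize $R(\pi)+\sum_u\pi(u)\,\mathrm{pen}(u)$. Set $E=X$ and $w=1$, and let $c$ be the mean of $\pi$. Compute $\hat\phi(x)$, probe $y(c)$, and set $h=H(y(c))$.

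2. **Condition.** Set the *level* $j=\lfloor\log_2(1/w)\rfloor$ and $\mathcal L=\emptyset$. If $j>J$, end the round. Otherwise repeat (a)–(c) $M_j$ times, but restart Step 2 as soon as $w\le2^{-j-1}$.

   (a) Call the SFO at $y(c)$ and obtain $g$.

   (b) If $\|g\|>\Gamma(h)$, probe $y(c)-\sqrt{2\tau h/L}\;g/\|g\|$ and discard $g$.

   (c) Otherwise put
   $$\ell(u)=h+\langle g,u-c\rangle,\qquad E'=\{u\in E:\ell(u)\ge h/J\},\qquad w'=\pi(E').$$
   Let $c'$ be the mean of $\pi$ conditioned on $E'$. Probe $y(c')$ and set $h'=H(y(c'))$. If
   $$h'\ge\ell(c')-\nu-\epsilon_g\|c'-c\|, \tag{2.3}$$
   *accept* the call: add $\ell$ to $\mathcal L$ and set $(E,w,c,h)\leftarrow(E',w',c',h')$. If not, discard $g$.

3. **Cut.** Add $s_j$ to $\mathrm{pen}(u)$ for every $u$ in $S=\{u\in X:\ell(u)>0\text{ for all }\ell\in\mathcal L\}$.

---

In Step 2(c) we have $w'>0$, because $\ell$ has conditional mean $h>0$ on $E$. A round that reaches Step 3 is a *cutting* round.

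**Definition 2 (Measure of progress).** $\Phi=\min_\pi\{R(\pi)+\sum_u\pi(u)\,\mathrm{pen}(u)\}$.

Several ingredients are borrowed. Querying a mean and penalizing candidates come from the center-of-gravity and weighted majority methods [17, 15]. Gaussian-smoothed relative entropy is used as a regularizer in [16], and multiscale entropies in [6]. The contraction $y(c)$ is related to [11]. Trading descent steps against cuts with small gradients is the view of acceleration taken in [1]. The new element is the chain of validated conditionings, together with Lemma 3.2 below.

## 3. Analysis of one run

Throughout this section, Assumption 1 and Inequality 1 hold and $x^*\in\mathcal B$. Statements 3.1–3.4 are deterministic and assume that all estimates are accurate.

**Lemma 3.1.**

(i) A successful round lowers $\phi(x)$ by at least $\tau\varepsilon/5$.

(ii) $H(y(c))\le\bar h$ for all $c\in\mathcal B$.

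(iii) A true call either makes the round successful or is accepted.

(iv) If the gap of $x$ exceeds $\varepsilon$, the function $\ell$ of a true call satisfies $\ell(x^\circ)\le0$.

*Proof.* (i) If $H(u)\le\varepsilon/4$, then $\phi(u)-\phi(x)\le\tau(\nu-\varepsilon/4)\le-\tau\varepsilon/5$.

(ii) Convexity gives
$$\phi(y(c))-\phi(x)\le\tau\big(\phi(c)-\phi(x)\big). \tag{3.1}$$
Hence $H(y(c))\le\phi(c)-\phi^*+\varepsilon/2+\nu$. This is at most $\bar h$ by (2.1) at $x^*$.

(iii) Let $v\in\partial\phi(y(c))$ satisfy $\|g-v\|\le\epsilon_g$. Suppose first that $\|g\|>\Gamma(h)$. Let $u$ be the point probed in Step 2(b), at distance $t=\sqrt{2\tau h/L}$ from $y(c)$. By (2.1),
$$\phi(u)-\phi(y(c))\le-t(\|g\|-\epsilon_g-G)+\tfrac L2t^2\le-\tau h .$$
So $H(u)\le\nu\le\varepsilon/4$, and the round is successful.

If instead $\|g\|\le\Gamma(h)$, the inequality $\phi(y(c'))\ge\phi(y(c))+\tau\langle v,c'-c\rangle$ implies (2.3).

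(iv) By the subgradient inequality and (3.1),
$$\ell(x^\circ)\le\frac{\phi(y(x^\circ))-\phi(x)}{\tau}+\frac\varepsilon2+\nu+2\epsilon_gD\le-\frac{7\varepsilon}8+\frac\varepsilon2+\nu+2\epsilon_gD\le0.\qquad\square$$

The next lemma is the key step. It holds whether or not the accepted calls are true. An adversary can reduce the mass $w$ only by leading the algorithm to a point that really is higher.

**Lemma 3.2 (Mass times height is nearly conserved).** Every state $(E,w,c,h)$ in Step 2 satisfies $w\ge2^{-J}$ and $wh\ge\varepsilon/16$.

*Proof.* Let $a=1-1/J\ge1/2$. Consider an accepted call, and put $q=1-w'/w$. Averaging $\ell$ over $E$ gives
$$h\le(1-q)\,\ell(c')+qh/J .$$
Since $1-q/J\ge(1-q)^{1/J}$, it follows that
$$\ell(c')\ge h\,(w/w')^a .$$

Next, $c=(1-q)c'+q\tilde c$ for some $\tilde c\in\mathcal B$, so $\|c'-c\|\le2Dq$. Also $1-(1-q)^a\ge aq$, so $(w')^aq\le2\big(w^a-(w')^a\big)$. Multiplying (2.3) by $(w')^a$ therefore yields
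$$(w')^ah'\ \ge\ w^ah-\nu\sqrt w-4\epsilon_gD\big(w^a-(w')^a\big). \tag{3.2}$$

Sum (3.2) over the calls accepted so far in the round. The last terms telescope to at most $4\epsilon_gD\le\varepsilon/16$. Each level $j$ is visited at most once, for at most $M_j$ calls, and there $w\le2^{-j}$. The middle terms thus total at most
$$\frac\nu p\sum_{j\ge0}(2j+5)2^{-j/2}\le\frac{34\nu}{p}\le\frac{\varepsilon}{16}.$$

Initially $w^ah>\varepsilon/4$, so $w^ah\ge\varepsilon/8$ throughout. By Lemma 3.1(ii),
$$\sqrt w\ge w^a\ge\varepsilon/(8\bar h)\ge2^{-J/2}.$$
Finally, $wh=w^{1/J}\cdot w^ah\ge\varepsilon/16$. $\square$

In particular, the level never exceeds $J$, so every round is successful or cutting. The lemma also shows that a set of small mass is cut off with a large margin.

**Corollary 3.3.** If a cutting round ends at level $j$, then $\pi(E)>2^{-j-1}$ and
$$\ell(u)\ge2^{j/2}d\,\|\nabla\ell\|\qquad\text{for all }u\in E,\ \ell\in\mathcal L .$$

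*Proof.* The first claim follows from the definition of the level. Each $\ell\in\mathcal L$ was formed when $w\le2^{-j}$, and hence with $h\ge2^j\varepsilon/16$. The sets $E$ are nested, so on the final set
$$\ell\ge \frac hJ\ge\|\nabla\ell\|\,\frac{h}{J\,\Gamma(h)} .$$
The ratio $h/\Gamma(h)$ is increasing, and $\Gamma(2^j\varepsilon/16)\le2^{j/2}\Gamma(\varepsilon/16)$. The claim follows from the definition of $d$. $\square$

Mass times squared margin is therefore at least $d^2/2$ at every level. The regularizer turns this product into progress.

**Lemma 3.4.** Every cutting round increases $\Phi$ by at least $s/4$.

*Proof.* Let the round end at level $j$. Let $F$ be the objective of Step 1, so that $\Phi=F(\pi)$ before the cut. Fix any distribution $\pi'$ on $X$ and any $\lambda\in(0,1)$. Put
$$Q=\pi^{(j)},\qquad Q'=(\pi')^{(j)},\qquad Q_\lambda=(1-\lambda)Q+\lambda Q',\qquad \gamma=\mathcal N(z,s_jI).$$
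We have the identity
$$(1-\lambda)\mathrm{KL}(Q\|\gamma)+\lambda\mathrm{KL}(Q'\|\gamma)=\mathrm{KL}(Q_\lambda\|\gamma)+(1-\lambda)\mathrm{KL}(Q\|Q_\lambda)+\lambda\mathrm{KL}(Q'\|Q_\lambda).$$
The other terms of $F$ are convex, so
$$\Phi\le F\big((1-\lambda)\pi+\lambda\pi'\big)\le(1-\lambda)\Phi+\lambda F(\pi')-\lambda s_j\mathrm{KL}(Q'\|Q_\lambda).$$
Thus $F(\pi')\ge\Phi+s_j\mathrm{KL}(Q'\|Q_\lambda)$.

For a Borel set $A$, the Donsker–Varadhan inequality with test function $-\mathbf 1_A$ gives
$$\mathrm{KL}(Q'\|Q_\lambda)\ge-Q'(A)-\ln\big(1-(1-e^{-1})Q_\lambda(A)\big)\ge(1-e^{-1})Q_\lambda(A)-Q'(A).$$
Letting $\lambda\to0$, we obtain
$$F(\pi')\ge\Phi+s_j\big[(1-e^{-1})Q(A)-Q'(A)\big]. \tag{3.3}$$

Now take
$$A=\big\{u\in\mathbb R^n:\ \ell(u)\ge\tfrac122^{j/2}d\,\|\nabla\ell\|\ \text{ for all }\ell\in\mathcal L\big\}.$$
Constant members of $\mathcal L$ are positive, so they affect neither $A$ nor $S$. The component of a $\mathcal N(0,s_jI)$ vector along a fixed unit vector exceeds $\frac122^{j/2}d$ with probability at most $e^{-d^2/(8s)}=\zeta$. Corollary 3.3 and a union bound give
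$$Q(A)\ge\pi(E)(1-M_j\zeta)\ge\tfrac{39}{80}\,2^{-j}.$$
Each point of $X\setminus S$ has $\ell\le0$ for some $\ell\in\mathcal L$, so $Q'(A)\le\pi'(S)+\zeta$. Substituting in (3.3),
$$F(\pi')+s_j\pi'(S)\ge\Phi+s\Big[(1-e^{-1})\tfrac{39}{80}-\tfrac1{40}\Big]\ge\Phi+\frac s4 .$$
The left side is the objective after the cut, and $\pi'$ was arbitrary. $\square$

We can now bound the failure probability and the cost of a run. Define
$$W(\varepsilon,D)=1+\frac{G^2D^2}{\varepsilon^2}+\sqrt{\frac{LD^2}{\varepsilon}}+\frac{\epsilon_f}{p\varepsilon}\cdot\frac{LD^2}{\varepsilon}.$$

**Theorem 3.5.** Suppose the initial gap is at most $2\varepsilon$. Then the event that all estimates are accurate and the final gap exceeds $\varepsilon$ has probability at most $1/2$. The run always uses $O\big(p^{-1}W\log^6(2W/p)\big)$ SFO calls and estimates, where $W=W(\varepsilon,D)$.

*Proof.* Let $I_{t,j}$ indicate that round $t$ makes $M_j$ calls at level $j$ and none of them is true. Put $Y=\sum_{t\le N}\sum_{j\le J}s_jI_{t,j}$. Conditioning on one call at a time gives $\mathbb E I_{t,j}\le(1-p)^{M_j}\le e^{-2j-4}$. Hence
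$$\mathbb EY\le Ns\,e^{-4}\sum_{j\ge0}(2/e^2)^j\le Ns/32 .$$

Suppose the event in the statement occurs. By Lemma 3.1(i), every incumbent has gap above $\varepsilon$, and at most $5/\tau\le N/2$ rounds are successful. At least $N/2$ rounds are therefore cutting. Since $\Phi\ge0$ initially, Lemma 3.4 gives $\Phi\ge Ns/8$ at the end.

By Lemma 3.1(iii) and (iv), a cutting round penalizes $x^\circ$ only if none of the calls at its last level is true. So $\mathrm{pen}(x^\circ)\le Y$. By (2.2) and the choice of $N$,
$$\frac{Ns}8\le\Phi\le R(\delta_{x^\circ})+\mathrm{pen}(x^\circ)\le\frac{Ns}{16}+Y .$$
Thus $Y\ge Ns/16$, which has probability at most $1/2$ by Markov's inequality.

For the cost, a round uses at most $\sum_{j\le J}M_j=O(J^2/p)$ SFO calls, and at most that number plus two estimates. Since $\epsilon_gD\le\varepsilon$,
$$N=O\Big(\frac1\tau+J^3\ln\frac1\zeta\cdot\Big[1+\frac{G^2D^2}{\varepsilon^2}+\frac{\tau LD^2}{\varepsilon}\Big]\Big).$$
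Both $1/\tau$ and $\tau LD^2/\varepsilon$ are $O(W)$. Both $J$ and $\ln(1/\zeta)$ are $O(\log(2W/p))$. $\square$

## 4. Oracle complexity of the algorithm

Let $\beta\in(0,1)$ be the permitted failure probability. We write $\tilde O(A)$ for $A$ times a fixed polynomial in $\log(2A/\beta)$. No hidden factor depends on $n$.

### 4.1. Convex case

**Theorem 4.1.** Let Assumption 1 and Inequality 1 hold, and let $\|x_0-x^*\|\le D$. With probability at least $1-\beta$, a point of gap at most $\varepsilon$ is found using
$$\tilde O\left(\frac1p\left[1+\frac{G^2D^2}{\varepsilon^2}+\sqrt{\frac{LD^2}{\varepsilon}}+\frac{\epsilon_f}{p\varepsilon}\cdot\frac{LD^2}{\varepsilon}\right]\right)$$
calls to the two oracles.

*Proof.* The gap of $x_0$ is at most $\Delta=GD+LD^2/2$. Let $K\ge0$ be the least integer with $2^{K+1}\varepsilon\ge\Delta$. For $k=K,\dots,0$, perform a *stage* of $\lceil\log_2(2(K+1)/\beta)\rceil$ runs with target $\varepsilon_k=2^k\varepsilon$. Every run uses the ball of radius $D$ about $x_0$ and starts from the previous incumbent.

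The number of estimates has a deterministic bound $T_0$ that does not depend on $r$. Choose the least odd $r\ge18\ln(2T_0/\beta)$. Then all estimates are accurate with probability at least $1-\beta/2$.

While estimates are accurate, the gap never increases. Apply Theorem 3.5 conditionally to each run of a stage that starts with gap at most $2\varepsilon_k$. The probability that the stage has accurate estimates and ends with gap above $\varepsilon_k$ is at most $\beta/(2(K+1))$. A union bound proves correctness.

The cost follows from $W(\varepsilon_k,D)\le W(\varepsilon,D)$ and $K=O(\log 2W(\varepsilon,D))$. $\square$

### 4.2. Strongly convex case

Only the following consequence of strong convexity is needed.

**Assumption 2.** $\phi(x)-\phi^*\ge\frac\mu2\|x-x^*\|^2$ for all $x$.

**Theorem 4.2.** Let Assumptions 1 and 2 hold, let the gap of $x_0$ be at most $\Delta$, and let
$$\varepsilon\ge\max\{1100\,\epsilon_f/p,\ 2^{14}\epsilon_g^2/\mu\}.$$
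With probability at least $1-\beta$, a point of gap at most $\varepsilon$ is found using
$$\tilde O\left(\frac1p\left[\Big(1+\sqrt{\frac L\mu}\Big)\log\Big(2+\frac\Delta\varepsilon\Big)+\frac{G^2}{\mu\varepsilon}+\frac L\mu\cdot\frac{\epsilon_f}{p\varepsilon}\right]\right)$$
calls.

*Proof.* Proceed as in Theorem 4.1, but in stage $k$ use the ball of radius $D_k=2\sqrt{\varepsilon_k/\mu}$ about the first incumbent of that stage. If that point has gap at most $2\varepsilon_k$, the ball contains $x^*$. The bound on $\varepsilon$ gives Inequality 1 for $(\varepsilon_k,D_k)$. Finally,
$$W(\varepsilon_k,D_k)=1+\frac{4G^2}{\mu\varepsilon_k}+2\sqrt{\frac L\mu}+\frac{4L\epsilon_f}{\mu p\varepsilon_k},$$
and summing over $k$ gives the result. $\square$

## 5. Lower bounds

In this section an algorithm is any randomized rule that calls the oracles at arbitrary points and outputs a point. It may know all the parameters. It *fails* on an instance if its output has gap at most $\varepsilon$ with probability at most $1/2$. We take $x_0=0$ and $\epsilon_f>0$.

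### 5.1. The noise floor

**Proposition 5.1.** Let $p\le1/2$, $\epsilon_g=0$, $\mu>0$ and $\varepsilon=\epsilon_f/5$. Every algorithm fails on some $\mu$-strongly convex, $3\mu$-smooth function on $\mathbb R$, however many calls it makes.

*Proof.* Let $u=x\sqrt{\mu/\epsilon_f}$ and $\phi_\pm(x)=\epsilon_f(u^2\pm\sin u)$. The SZO returns $\epsilon_fu^2$. The SFO returns $\phi_+'(x)$ or $\phi_-'(x)$ with equal probability. These oracles are valid for both functions.

Both minima are at most $\epsilon_f(\frac14-\sin\frac12)<-\epsilon_f/5$, while $\phi_++\phi_-\ge0$. So no point is $\varepsilon$-optimal for both. $\square$

The factor $1/p$ is also necessary.

**Theorem 5.2.** Let $k\ge2$ be an integer, $p\le1/(20k)$, $\epsilon_g=0$ and
$$\varepsilon=\frac{\epsilon_f}{22\,pk}.$$
Every algorithm making fewer than $2^{k-1}$ calls fails on some $(G/2)$-Lipschitz convex function with $n\le1/p$ and $GD/\varepsilon\le3/p$.

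*Proof.* Let $K=\lfloor1/(2pk)\rfloor\ge10$, so that $5/11\le pkK\le1/2$. By scaling, assume $\epsilon_f=5/K$. Then $5/11\le\varepsilon\le1/2$.

Index coordinates as $x_{b,i}$ with $b\le k$ and $i\le K$. For $\sigma\in\{1,\dots,K\}^k$, define
$$V(x)=\max\Big\{\max_b\Big(\sum_ix_{b,i}-2\Big),\ \max_{b,i}\,(-Kx_{b,i}-1)\Big\},$$
$$\phi_\sigma(x)=\max\Big\{V(x),\ \max_b\,(-x_{b,\sigma_b})\Big\}.$$
The function $\phi_\sigma$ is $K$-Lipschitz. It equals $-1$ at the indicator vector of the coordinates $(b,\sigma_b)$. This is its minimum, since a smaller value would force $x>0$, $x_{b,\sigma_b}>1$ and $\sum_ix_{b,i}<1$. So we may take $G=2K$ and $D=\sqrt k$.

Write $V_+=\max\{V,0\}$. We claim that for fixed $x$ and uniform $\sigma$, with probability at least $1-2^{-k}$,
$$V_+(x)-5/K<\phi_\sigma(x)\le V_+(x)+1/K. \tag{5.1}$$
The upper bound always holds, because $-x_{b,i}\le(V(x)+1)/K$. The lower bound is immediate if $V(x)\ge0$. If $V(x)<0$, then in each block the numbers $x_{b,i}+1/K$ are positive with sum below $3$. Fewer than half of them are at least $6/K$. So with probability at least $1-2^{-k}$, some block has $x_{b,\sigma_b}<5/K$. This proves the claim.

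The SFO ignores $\sigma$. With probability $1/2$ it returns a subgradient of $V$ at $x$. Otherwise it returns $-e_{b,i}$ for a uniformly chosen coordinate. Its answer is a subgradient of $\phi_\sigma$ with probability at least $1/(2kK)\ge p$. The SZO returns $V_+(x)$ when that is within $\epsilon_f$ of $\phi_\sigma(x)$, and returns $\phi_\sigma(x)$ otherwise.

Consider the run in which the SZO always returns $V_+$. It is independent of $\sigma$ and involves at most $2^{k-1}$ points, including the output. With probability at least $1/2$, all of them satisfy (5.1). In that case it coincides with the actual run, and the output has value above $-5/K\ge-1/2$, so its gap exceeds $\varepsilon$. Averaging over $\sigma$ completes the proof. $\square$

**Remark.** Take $k$ to be a large multiple of $\log(1/p)$, with $p$ small. It follows that any method whose complexity is polynomial in $n$, $1/p$ and $GD/\varepsilon$ has floor $\Omega\big(\epsilon_f/(p\log(1/p))\big)$.

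### 5.2. The number of calls and the gradient bias

The next result combines standard constructions [17, 13, 2].

**Theorem 5.3.** There is an absolute constant $c>0$ such that the following hold in sufficiently large dimension.

(a) Let $\epsilon_g=0$ and $G^2D^2/\varepsilon^2\ge1/c$. Every algorithm making at most $c\,G^2D^2/(p\varepsilon^2)$ calls fails on some $(G/2)$-Lipschitz convex function.

(b) Let $\epsilon_g=0$ and $LD^2/\varepsilon\ge1/c$. Every algorithm making at most $c\sqrt{LD^2/\varepsilon}\,/p$ calls fails on some $L$-smooth convex function.

(c) Let $0<\varepsilon\le\epsilon_gD/2$. Every algorithm whose number of calls is bounded independently of $n$ fails on some $\epsilon_g$-Lipschitz convex function.

*Proof.* (a) and (b). Let $v_1,\dots,v_m$ be a uniformly random orthonormal system. Put $\gamma=1/(8m^{3/2})$, $\lambda=\gamma/8$ and $\eta=\min\{\lambda,\epsilon_f/4\}$. Define
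$$\psi_k(x)=\max\Big\{\max_{i\le k}\big(\langle v_i,x\rangle-i\gamma\big),\ 2\|x\|-3\Big\},\qquad \phi_k(x)=\min_u\Big\{\psi_k(u)+\frac{\|u-x\|^2}{2\lambda}\Big\}.$$
The Moreau envelope $\phi_k$ is convex, $2$-Lipschitz and $(1/\lambda)$-smooth. It has the same minimizers as $\psi_k$ and satisfies $\psi_k-2\lambda\le\phi_k\le\psi_k$. The minimizing $u$ lies within $2\lambda$ of $x$. The objective is $\phi=\phi_m$. Its minimum is at most $-1/\sqrt m$, and its minimizers have norm at most $3/2$.

For $k<m$, call $x$ *$k$-blind* if $\|x\|>4$, or if $|\langle v_i,x\rangle|\le\eta$ for all $i>k$. Within distance $3\lambda$ of such a point, $\psi_m=\psi_{k+1}$. Hence $\phi=\phi_{k+1}$ near $x$.

The value $\phi_{k+1}(x)$ is a function of $\|x\|,\langle v_1,x\rangle,\dots,\langle v_{k+1},x\rangle$. Let $\tilde\phi_k(x)$ be the value obtained by setting the last argument to zero. It is attained by $\phi_{k+1}$ at a point within $2|\langle v_{k+1},x\rangle|$ of $x$, and it equals $\phi(x)$ if $\|x\|>4$. Therefore $|\tilde\phi_k(x)-\phi(x)|\le4\eta\le\epsilon_f$ at $k$-blind points.

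The SFO flips a coin with heads probability $p$. It returns $\nabla\phi(x)$ on heads and $0$ on tails. Let $k$ count the heads before the current call. The SZO returns $\tilde\phi_k(x)$ when $k<m$ and that value is within $\epsilon_f$ of $\phi(x)$. Otherwise it returns $\phi(x)$.

Compare this with an ideal run, stopped if $k$ reaches $m$, in which the SZO always returns $\tilde\phi_k(x)$ and heads returns $\nabla\phi_{k+1}(x)$. A point chosen in that run after $k$ heads depends on the system only through $v_1,\dots,v_k$. Given these, each later $v_i$ is uniform on the unit sphere of their orthogonal complement. So for large $n$, with probability at least $3/4$, every query and the output are blind for the current $k$.

If at most $m/(4p)$ calls are made, Markov's inequality shows that $k$ stays below $m$ with probability at least $3/4$. When both events occur, the two runs agree and the output satisfies
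$$\phi(x)\ge-\eta-m\gamma-2\lambda\ge-1/(4\sqrt m).$$
So the algorithm fails for $\varepsilon=1/(2\sqrt m)$. With $D=3/2$, $G=4$ and $L=1/\lambda$, we have $G^2D^2/\varepsilon^2=144m$ and $LD^2/\varepsilon=288m^2$. Choosing $m$ and rescaling proves (a) and (b).

(c) Let $\phi(x)=\epsilon_g\|x-Dv\|$ for a uniform unit vector $v$. The SFO may always return $0$. For fixed $x\ne0$,
$$\Big|\phi(x)-\epsilon_g\sqrt{\|x\|^2+D^2}\Big|\le2\epsilon_gD\,\frac{|\langle v,x\rangle|}{\|x\|},$$
and the left side vanishes at $x=0$. The bound tends to zero in probability as $n\to\infty$, at a rate independent of $x$.

Let the SZO return $\epsilon_g\sqrt{\|x\|^2+D^2}$ whenever this is valid. By the same comparison of runs, the output has gap above $\epsilon_gD/2$ with probability tending to one. $\square$

## 6. A quasi-polynomial time variant

Step 1 of Algorithm 1 optimizes over distributions on a net, so its arithmetic cost is exponential in $n$. A recursive test of each answer avoids the net, at the price of more oracle calls.

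**Theorem 6.1.** Let Assumption 1 hold, let $\|x_0-x^*\|\le D$, and let $\varepsilon\ge64(\epsilon_f+\epsilon_gD)/p$. Put $A=2\bar h/(p\varepsilon)$. With probability at least $3/4$, a point of gap at most $\varepsilon$ is found using $n\cdot\exp\big(O(p^{-1}\log^2A)\big)$ arithmetic operations and oracle calls.

*Proof.* Let $\mathcal B$ be the ball of radius $D$ about $x_0$. Use heights $H(u)=\hat\phi(u)-\hat\phi(x)+\varepsilon/2$, and put
$$\omega=2\epsilon_f+2\epsilon_gD\le p\varepsilon/32,\qquad \Lambda=3(G+LD)+\epsilon_g .$$
By (2.1) with a step of length $D$, true answers on $\mathcal B$ have norm at most $\Lambda$.

For a closed convex set $C\subseteq\mathcal B$ and a threshold $t\ge\varepsilon/4$, the procedure $\mathrm{Search}(C,t)$ returns either a point of $C$ with height below $t$, or "none". If $C$ is empty, it returns "none". Otherwise it picks $y\in C$ and repeats the following steps $\lfloor(32\Lambda D/(p\varepsilon))^2\rfloor+1$ times before returning "none".

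1. Compute $h=H(y)$. If $h<t$, return $y$. Otherwise, if $t>\bar h$, return "none".
2. Make $r$ SFO calls at $y$. For each answer $g$ of norm at most $\Lambda$, form $\ell(u)=h+\langle g,u-y\rangle$.
3. Put $t'=(1+p/8)h$. Drop each $\ell$ for which $\mathrm{Search}(\{u\in\mathcal B:\ell(u)\ge t'+\omega\},\,t')$ returns a point.
4. Let $\bar g$ be the average slope of the remaining functions, or $0$ if none remain. Replace $y$ by the projection of $y-p\varepsilon\bar g/(16\Lambda^2)$ onto $C$.

Assume for now that all estimates are accurate and that every batch in Step 2 contains at least $pr/2$ true calls. We claim that if the gap of $x$ exceeds $\varepsilon$ and $x^*\in C$, then Search returns a point.

We use induction on the number of multiplications by $1+p/8$ needed for $t$ to exceed $\bar h$. If $t>\bar h$, the first point is returned, as in Lemma 3.1(ii).

Otherwise, consider one iteration. As in Lemma 3.1, a true call satisfies $\ell(u)\le H(u)+\omega$ on $\mathcal B$, so it is never dropped. It also satisfies $\ell(x^*)\le0$. By the induction hypothesis, every remaining function satisfies
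$$\ell(x^*)<t'+\omega\le(1+p/4)h .$$
At least a fraction $p/2$ of the remaining functions come from true calls. Their overall average at $x^*$ is therefore at most $(1-p/2)(1+p/4)h\le(1-p/4)h$. Since that average equals $h$ at $y$,
$$\langle\bar g,y-x^*\rangle\ge ph/4\ge p\varepsilon/16 .$$
Step 4 thus lowers $\|y-x^*\|^2$ by at least $(p\varepsilon/(16\Lambda))^2$. As this quantity starts at most at $4D^2$, the loop cannot run to its end. This proves the claim.

The outer method starts at $x_0$ and repeatedly calls $\mathrm{Search}(\mathcal B,\varepsilon/4)$. A returned point becomes the incumbent and lowers $\phi(x)$ by at least $\varepsilon/8$. The answer "none" implies that the gap is at most $\varepsilon$. Hence $\lceil8\bar h/\varepsilon\rceil$ outer iterations suffice.

The recursion has depth $O(p^{-1}\log A)$ and branching $rA^{O(1)}$. An estimate is inaccurate with probability at most $e^{-r/18}$. By Chernoff's bound, a batch has too few true calls with probability at most $e^{-pr/8}$. Taking $r$ to be a sufficiently large fixed power of $A$ makes the total failure probability at most $1/4$ and gives the stated number of calls.

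Every set $C$ is a ball intersected with at most one half-space, so each projection costs $O(n)$ operations. $\square$

## 7. Oracles

### 7.1. The step search oracles

The zeroth-order oracle of [14] has mean absolute error at most $\epsilon_f$. By Markov's inequality it is an SZO$(3\epsilon_f)$, and its tail condition is not needed.

The first-order oracle of [14] has error at most $\max\{\epsilon_g,\eta\|g\|\}$ with probability $1-\delta$. The caller can make $\eta$ small through the step size input. For $\eta\le1/2$, this error is at most $\max\{\epsilon_g,2\eta\|\nabla\phi\|\}$.

In the smooth case of Theorem 4.1, while estimates are accurate, every SFO query has gap at most $2LD^2$. Its gradient norm is therefore at most $2LD$. Requesting $\eta\le\min\{1/2,\ \varepsilon/(256LD^2)\}$ bounds the error by $\max\{\epsilon_g,\varepsilon/(64D)\}$. The theorem then applies with $p=1-\delta$, for every $\delta<1$. This request can be stricter than those made by step search, which matters if accurate calls cost more.

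### 7.2. Faulty workers

Suppose at least one of $m$ workers answers each query correctly, and that the reliable workers may change from query to query. Asking a uniformly random worker gives an SFO with $p=1/m$. A server that can evaluate $\phi$ to within $\epsilon_f$ can therefore reach the gap $O(m\epsilon_f+\epsilon_gD)$ in any dimension.

## 8. Final remarks

If $p>1/2$ and $\phi$ is differentiable, repeated calls and a majority vote recover the gradient to within $3\epsilon_g$, and function values can be dispensed with when $L$ is known. At $p=1/2$ the function noise becomes an unavoidable limit. Our results show that this limit is linear in $\epsilon_f$ and does not involve the dimension or the condition number.

Three questions remain open.

1. We do not know whether the floor can be reached in polynomial time.
2. For smooth functions, we have not shown that the last term of $W$, or the factor $1/p$ in the floor, is necessary.
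3. Our methods use convexity, and they take bounds on the problem and oracle parameters as input. Step search does not need $L$ and also covers the PL condition. The optimal floor under that condition is not settled here.

## References

1. Z. Allen-Zhu and L. Orecchia, *Linear coupling: an ultimate unification of gradient and mirror descent*, ITCS, 2017.
2. Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro and B. Woodworth, *Lower bounds for non-convex stochastic optimization*, arXiv:1912.02365.
3. A. Belloni, T. Liang, H. Narayanan and A. Rakhlin, *Escaping the local minima via simulated annealing: optimization of approximately convex functions*, COLT, 2015.
4. A. Berahas, L. Cao and K. Scheinberg, *Global convergence rate analysis of a generic line search algorithm with noise*, SIAM J. Optim., 2021.
5. A. Berahas, L. Cao and K. Scheinberg, *Stochastic and noisy oracles in smooth continuous optimization*, arXiv:2610.41086.
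6. S. Bubeck, M. Cohen, J. Lee, Y. T. Lee and A. Mądry, *k-server via multiscale entropic regularization*, STOC, 2018.
7. C. Cartis and K. Scheinberg, *Global convergence rate analysis of unconstrained optimization methods based on probabilistic models*, Math. Program., 2018.
8. M. Charikar, J. Steinhardt and G. Valiant, *Learning from untrusted data*, STOC, 2017.
9. O. Devolder, F. Glineur and Yu. Nesterov, *Intermediate gradient methods for smooth convex problems with inexact oracle*, CORE Discussion Paper, 2013. (The trade-off between acceleration and noise in $W$ has the form obtained there for a reliable inexact oracle.)
10. I. Diakonikolas, S. Karmalkar, J. Park and C. Tzamos, *First order stochastic optimization with oblivious noise*, arXiv:2408.02090.
11. N. Doikov and Yu. Nesterov, *Contracting proximal methods for smooth convex optimization*, SIAM J. Optim., 2020.
12. S. Gratton, C. Royer, L. Vicente and Z. Zhang, *Complexity and global rates of trust-region methods based on probabilistic models*, IMA J. Numer. Anal., 2018.
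13. C. Guzmán and A. Nemirovski, *On lower complexity bounds for large-scale smooth convex optimization*, J. Complexity, 2015.
14. B. Jin, K. Scheinberg and M. Xie, *High probability complexity bounds for adaptive step search based on stochastic oracles*, arXiv:2106.06454.
15. N. Littlestone and M. Warmuth, *The weighted majority algorithm*, Inform. Comput., 1994.
16. G. Lugosi and G. Neu, *Online-to-PAC conversions: generalization bounds via regret analysis*, arXiv:2305.19674.
17. A. Nemirovski and D. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.
18. L. Nguyen, K. Scheinberg and T. Tran, *Stochastic ISTA/FISTA adaptive step search algorithms for convex composite optimization*, preprint, 2024.
19. C. Paquette and K. Scheinberg, *A stochastic line search method with expected complexity analysis*, SIAM J. Optim., 2020.
20. A. Risteski and Y. Li, *Algorithms and matching lower bounds for approximately-convex optimization*, NeurIPS, 2016.
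21. K. Scheinberg and M. Xie, *Stochastic adaptive optimization with unreliable inputs: a unified framework for high-probability complexity analysis*, arXiv:2511.19411.
22. Y. Singer and J. Vondrák, *Information-theoretic lower bounds for convex optimization with erroneous oracles*, NeurIPS, 2015.
23. C. Xie, S. Koyejo and I. Gupta, *Zeno: distributed stochastic gradient descent with suspicion-based fault-tolerance*, ICML, 2019.
24. S. Zhang, S. Liao, C. Han and T. Guo, *Safeguarded accelerated adaptive search under unreliable gradient oracles*, arXiv:2604.15526.
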